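\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ts}{{2^*}}
\newcommand{\cA}{\mathcal A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The sharp Sobolev inequality on the ball in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\geq 40$, let $B$ be the unit ball of $\R^N$, let $\mu$ be its first
positive Neumann eigenvalue, and let $2<q\leq\ts=\frac{2N}{N-2}$. We show that
every $u\in H^1(B)$ satisfies
$$|B|^{1-\frac2q}\,|u|_q^2\leq|u|_2^2+\frac{q-2}{\mu}\,|\nabla u|_2^2.\eqno{(I)_q}$$
Neither coefficient on the right can be lowered, and equality holds only for
constants. Thus the least energy solutions of the Neumann problem for
$-\Delta u+au=u^{q-1}$ in $B$ are constant if and only if $a(q-2)\leq\mu$. This
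threshold was conjectured for $q<\ts$ by Bonheure, Grumiau and Troestler. We also
obtain a remainder term of optimal order, and we show that $(I)_q$ fails on every
other smooth domain of the same volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^N$, $N\geq3$, $\ts=\frac{2N}{N-2}$,
$2<q\leq\ts$ and $a>0$. Write $|\cdot|_q$ for the norm of $L^q(\Omega)$, $S$ for
the best Sobolev constant of $\R^N$, and $\mu(\Omega)$ for the first positive
Neumann eigenvalue. The infimum
\begin{equation}\label{inf}
\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{|\nabla u|_2^2+a|u|_2^2}{|u|_q^2}
\end{equation}
is the best constant for the embedding $H^1(\Omega)\subset L^q(\Omega)$. Up to a
factor, its minimizers are the least energy solutions of
$$
-\Delta u+au=u^{q-1},\quad u>0\quad\mbox{in }\Omega,\qquad
\frac{\partial u}{\partial\nu}=0\quad\mbox{on }\partial\Omega.
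\eqno{(\mathcal P)_{a,q}}
$$

For $q=\ts$, Adimurthi and Mancini \cite{AM} and X.J.\ Wang \cite{WX} proved that
\eqref{inf} is achieved and lies strictly below $S/2^{2/N}$. M.\ Zhu \cite{Zh}
and Gir\~ao \cite{Gi} recovered the value $S/2^{2/N}$ by adding a lower order term
with a large coefficient $\alpha_0$. They argue by contradiction, so their proofs
identify neither the best constants nor the extremals. Gir\~ao bounds $\alpha_0$
from below by testing with constants, and he points out that constants might be
minimizers for small values of the parameters \cite[Section~2]{Gi}. Our subject is
the question this raises for \eqref{inf}: exactly when are the constants
minimizers?

They are so for $a$ in an interval $]0,a_q(\Omega)]$. The positivity of
$a_q(\Omega)$ is due to Lin, Ni and Takagi \cite{LNT} for $q<\ts$, and to Adimurthi
and Yadava \cite{AY} for $q=\ts$. The second variation at a constant gives
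\begin{equation}\label{upper}
a_q(\Omega)\leq\frac{\mu(\Omega)}{q-2}.
\end{equation}
On the round sphere the analogue of \eqref{upper} is an equality. This is the sharp
Sobolev inequality of Aubin \cite{Au}, Bidaut-V\'eron and V\'eron \cite{BV} and
Beckner \cite{Be}. For convex domains and $q<\ts$, Dolbeault and Kowalczyk
\cite{DK} proved
$$
a_q(\Omega)\geq(1-\theta_\star)\frac{\mu(\Omega)}{q-2},\qquad
\theta_\star=\frac{(N-1)^2(q-1)}{N(N+2)+q-1}.
$$
The factor $1-\theta_\star$ is less than $4/N$, and it tends to zero as $q\to\ts$.
Guided by numerical experiments, Bonheure, Grumiau and Troestler
\cite[Conjecture~1.3]{BGT} conjectured that \eqref{upper} is an equality for balls
when $q<\ts$.

We prove that equality holds for balls of dimension $N\geq40$, for all
$2<q\leq\ts$. At the critical exponent this means that, with $\mu=\mu(B)$,
$$
\frac{(N-2)\mu}{4}\,|B|^{\frac2N}\,|u|_{\ts}^2\leq|\nabla u|_2^2+
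\frac{(N-2)\mu}{4}\,|u|_2^2\qquad\mbox{for all }u\in H^1(B).
$$
The result falls short of the full conjecture in two respects. It does not cover
$N<40$; for $5\leq N<40$ and $q=\ts$ we only locate the threshold between
$N(N-2)/4$ and $N(N-1)/4$. It also says nothing about uniqueness among all positive
solutions, which is another part of \cite[Conjecture~1.3]{BGT}.

The inequality on the sphere can be derived from a uniqueness theorem for the Euler
equation. That route is closed at the critical exponent: Wang, Wei and Yan
\cite{WWY} found infinitely many positive solutions, for every $a>0$, in convex
domains with symmetries when $N\geq4$. Our proof uses minimality, as follows. We
write a minimizer as $u=A+t\phi+h$, where $A$ is a constant and $\phi$ is a first
Neumann eigenfunction, and we normalize $A^2+t^2$ to be of order one. We apply the
sharp \emph{fractional} Sobolev inequality on each sphere $|x|=r$, and then
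one-dimensional inequalities in $r$. No loss occurs at order $t^2$, and we find
that $h$ is at most a certain explicit multiple of $t^2$. On the other hand, a
Pohozaev identity for a non-conformal vector field tangent to the spheres forces
$h$ to exceed that multiple of $t^2$, unless $u$ is constant.

The fractional inequality is due to Lieb \cite{Li} and Beckner \cite{Be}.
Dolbeault, Esteban and Loss \cite{DEL} combined an inequality on the sphere with a
one-dimensional one to prove symmetry in the Caffarelli--Kohn--Nirenberg
inequalities. Changing $r$ into a power of $r$ to absorb angular momentum goes back
to Glaser, Martin, Grosse and Thirring \cite{GMGT}. Identities obtained from vector
fields are those of Pohozaev \cite{Po} and of Kazdan and Warner \cite{KW}. Frank
\cite{Fr} proved a quartic remainder on the sphere, which is the model for ours.
For related thresholds on surfaces, see Lucia \cite{Lu}.

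Section~2 contains the Euler equation, the Pohozaev identity and the statement of
the main theorem. The two opposite estimates for $h$ are in Section~3, and
Section~4 combines them. Two inequalities for radial functions are proved in the
Appendix.

\section{The functional and its Euler equation}

From now on $\int$ is the \emph{mean value} over $B$, and $\|\cdot\|_q$ is the
corresponding $L^q$ norm. We write $x=r\theta$ with $\theta\in\mathbb S^{N-1}$.
Functions of $r$ are regarded as radial functions, so $\int r^k=\frac N{N+k}$.
Spheres also carry the normalized measure. We set
$$
d=N-1,\quad M=N-2,\quad p=q-1,\quad\sigma=\frac12-\frac1q\in\,\Big]0,\frac1N\Big],
\quad a_0=\frac{\mu}{q-2},
$$
so that $a_0\sigma=\frac{\mu}{2q}$ and $(a_0+\mu)\sigma=\frac{p\mu}{2q}$. Let
$$
\cA_a(u,v):=\int(\nabla u\cdot\nabla v+auv),\qquad
\Psi_a(u):=\frac{\cA_a(u,u)}{\|u\|_q^2},\qquad
S_a:=\inf_{H^1(B)\setminus\{0\}}\Psi_a.
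$$
Testing with $1$ gives $S_a\leq a$. The infimum is achieved, by compactness if
$q<\ts$ and by \cite{AM,WX} if $q=\ts$. Its minimizers are the \emph{least energy
critical points} of $\Psi_a$. They have constant sign and belong to $C^2(\bar B)$
(see \cite{Ch,WX}). If $\|u\|_q=1$, they satisfy
\begin{equation}\label{euler}
\cA_a(u,v)=S_a\int|u|^{q-2}uv\qquad\mbox{for all }v\in H^1(B).
\end{equation}

Fix a unit vector $e$, and put
$$
z=\theta\cdot e,\qquad Y=Nz^2-1,\qquad Zu=\nabla_\theta z\cdot\nabla_\theta u,
\qquad Tu=zZu-\frac1qYu.
$$
If $u\in C^2(\bar B)$, then $Tu\in H^1(B)$, and we define $P_a(u):=\cA_a(u,Tu)$.
The vector field $z\nabla_\theta z$ on $\mathbb S^{N-1}$ has covariant derivative
$dz\otimes dz-z^2\,\mathrm{Id}$ and divergence $-Y$. Hence, on each sphere, the
adjoint $T^*$ of $T$ satisfies
\begin{equation}\label{adj}
T+T^*=2\sigma Y.
\end{equation}
Integrating by parts on each sphere, and using $\Delta_\theta Y=-2NY$, we get
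\begin{equation}\label{Pform}
P_a(u)=\int\left[\frac{(Zu)^2-z^2|\nabla_\theta u|^2}{r^2}+\sigma Y|\nabla u|^2
-\Big(\frac{N}{qr^2}-a\sigma\Big)Yu^2\right].
\end{equation}
Also, $q|u|^{q-2}u\,Tu=\mathrm{div}_\theta(|u|^qz\nabla_\theta z)$. Taking $v=Tu$ in
\eqref{euler}, we find that every least energy critical point of $\Psi_a$ satisfies
\begin{equation}\label{poho}
P_a(u)=0,\qquad\mbox{for every choice of }e.
\end{equation}

Finally, define the deficit
$$
D(u):=\|\nabla u\|_2^2+a_0\|u\|_2^2-a_0\|u\|_q^2.
$$
Inequality $(I)_q$ says that $D\geq0$.

\begin{thm}\label{main}
Let $N\geq40$ and $2<q\leq\ts$.
\begin{enumerate}
\item[{\rm(i)}] If $a\leq a_0$, then $S_a=a$, and the least energy critical points
of $\Psi_a$ are the nonzero constants.
\item[{\rm(ii)}] If $a>a_0$, then $S_a<a$, and no least energy critical point is
constant.
\item[{\rm(iii)}] There exists $c_0=c_0(N,q)>0$ such that
$$
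D(u)\geq c_0\,\frac{\|\nabla u\|_2^4}{\|\nabla u\|_2^2+\|u\|_2^2}
\qquad\mbox{for all }u\in H^1(B)\setminus\{0\}.
$$
No smaller power of $\|\nabla u\|_2$ bounds $D(u)$ from below near $u=1$.
\end{enumerate}
\end{thm}

Weinberger's theorem \cite{We} states that $\mu(\Omega)<\mu(B)$ if $|\Omega|=|B|$
and $\Omega$ is not a ball. Together with \eqref{upper} and Theorem~\ref{main}, it
shows that the ball has the best Sobolev inequality.

\begin{cor}
Let $N\geq40$, $2<q\leq\ts$, and let $\Omega$ be a smooth bounded domain with
$|\Omega|=|B|$. Then $a_q(\Omega)\leq a_q(B)$, with equality only if $\Omega$ is a
ball.
\end{cor}

\begin{rem}
The theorem answers problems {\rm(P2)} and {\rm(P3)} of\/ {\rm\cite{DK}} for these
balls and exponents. For instance, let $m\geq N/2$ and
$\|V\|_m\leq\frac{m-1}2\mu$. By H\"older's inequality and\/ {\rm(i)} with
$q=\frac{2m}{m-1}$, the lowest Neumann eigenvalue of $-\Delta-V$ is at least
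$-\|V\|_m$. By\/ {\rm(ii)}, the number $\frac{m-1}2\mu$ cannot be increased.
\end{rem}

\section{Behavior of least energy critical points near the threshold}

The first Neumann eigenfunctions of $B$ are the multiples of the functions
$$\phi=\sqrt N\,g(r)\,z,$$
where $g$ is increasing, $g(0)=0$, $g'(1)=0$ and
$g''+\frac drg'+(\mu-\frac d{r^2})g=0$ (see \cite{We}). We normalize $g(1)=1$ and
write $\rho=1-r^2$.

\begin{lem}\label{eigen}
We have $N+1\leq\mu\leq N+1+\frac2{N+1}$, so that
\begin{equation}\label{mu}
M\mu\leq N^2-N-\frac6{N+1}.
\end{equation}
Moreover, $\mu^2\|g\|_2^2\geq N(N+2)$ and $0\leq g'\leq2$. If $N\geq40$, then
\begin{equation}\label{gint}
\int\frac{\rho\,g'^2}{r^2}\leq\frac{71.5}{N^3}.
\end{equation}
\end{lem}

\begin{proof}
Let $G_0=g/r$, which is a power series in $r^2$, and let $G_{k+1}=-G_k'/r$. The
equation for $g$ gives, by induction,
\begin{equation}\label{rec}
(r^{N+2+2k}G_{k+1})'=\mu r^{N+1+2k}G_k,\quad\mbox{i.e.}\quad
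r^2G_{k+2}=(N+2+2k)G_{k+1}-\mu G_k.
\end{equation}
So all the $G_k$ are positive and decreasing on $[0,1]$, and
\begin{equation}\label{Gk}
\frac{\mu\,G_k(r)}{N+2+2k}\leq G_{k+1}(r)\leq\frac{\mu\,G_k(0)}{N+2+2k}.
\end{equation}
Since $g'=G_0-r^2G_1$, we have $G_0(1)=G_1(1)=1$. Integrating \eqref{rec} with
$k=0$ yields $\mu\int rg=N$. As $g\leq1$, this gives $\mu\geq N+1$. By the
Cauchy--Schwarz inequality it also gives the bound for $\|g\|_2$.

At $r=1$, \eqref{rec} reads $G_2=N+2-\mu$ and $G_3=(N+5)G_2-(N+2)$. Hence
$G_2(1)\geq\frac{N+2}{N+5}$ and, by \eqref{Gk},
$G_3(1)\geq\frac{(N+1)(N+2)}{(N+5)(N+6)}\geq1-\frac8{N+5}$. Therefore
$$
\mu=N+1+\frac{3-G_3(1)}{N+5}\leq N+1+\frac2{N+5}+\frac8{(N+5)^2}
\leq N+1+\frac2{N+1}.
$$

Now \eqref{Gk} gives $G_1\leq G_0(0)$. So $1=G_0(1)\geq G_0(0)/2$, and
$g'\leq G_0\leq2$. It also gives
$g'\leq G_0(1-\frac{\mu r^2}{N+2})\leq\frac\rho r+\frac r{N+2}$. The integral in
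\eqref{gint} is thus at most
\begin{multline*}
\int\left[\frac{\rho^3}{r^4}+\frac{2\rho^2}{(N+2)r^2}+\frac\rho{(N+2)^2}\right]\\
=\frac{48}{(N-4)(N^2-4)}+\frac{16}{(N-2)(N+2)^2}+\frac2{(N+2)^3}
\leq\frac{53.5+16+2}{N^3}.\qedhere
\end{multline*}
\end{proof}

Let $v=\sum_{\ell\geq0}v_\ell$ be the expansion in spherical harmonics of a
function on $\mathbb S^{N-1}$. The sharp fractional Sobolev inequality
\cite{Li}, \cite[Theorem~6]{Be} states that
\begin{equation}\label{beck}
\|v\|_{L^q(\mathbb S^{N-1})}^2\leq\sum_{\ell\geq0}\gamma_\ell\,
\|v_\ell\|_{L^2(\mathbb S^{N-1})}^2,\qquad
\gamma_\ell=\gamma_\ell(q):=\prod_{j=0}^{\ell-1}
\frac{j+\frac d2+d\sigma}{j+\frac d2-d\sigma}.
\end{equation}
In particular $\gamma_0=1$ and $\gamma_1=p$. We put
$$
\lambda_\ell:=\ell(\ell+M),\qquad
Q_\ell(f):=\int\Big(f'^2+\frac{\lambda_\ell}{r^2}f^2\Big).
$$
The next two lemmas concern Lipschitz functions $f$ on $[0,1]$. They are proved in
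the Appendix.

\begin{lem}\label{radial}
Let $N\geq3$ and $\Sigma:=\frac{NM}4(2\pi N)^{1/N}$. Then
$$\|f\|_{\ts}^2\leq\|f\|_2^2+\frac1\Sigma\int\rho f'^2.$$
\end{lem}

\begin{lem}\label{high}
Let $N\geq40$, $\ell\geq2$ and $\bar\mu:=(N^2-N+\frac13)/M$. Then
$$\gamma_\ell\|f\|_q^2\leq\|f\|_2^2+\frac{q-2}{\bar\mu}\,Q_\ell(f).$$
\end{lem}

In the rest of this section $N\geq40$. Then $2\pi N>e^{5.5}$, so
$\Sigma\geq\frac{NM}4e^{5.5/N}$. We define
$$\eta:=\frac1{3N^2}+\frac6{N^3}.$$
By \eqref{mu},
\begin{equation}\label{eta}
\frac\mu{\bar\mu}\leq1-\eta,\qquad
\frac{\mu(N+2)}{4\Sigma}\leq\frac{(N-1)(N+2)}{M^2}\,e^{-\frac{5.5}N}
\leq e^{\frac5M-\frac{5.5}N}\leq e^{-\frac{0.23}N}\leq1-\eta.
\end{equation}

Let $u\in C^2(\bar B)$. Expand $u=\sum u_\ell$ in spherical harmonics on each
sphere, and write $u_1=\sqrt N\,y(r)\cdot\theta$ with $y(r)\in\R^N$. Let
$A=u_0(1)$. Choose $t\geq0$ and the unit vector $e$ so that $y(1)=te$. We use this
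$e$ in the definitions of $\phi$ and $P_a$, and we set
$$
h:=u-A-t\phi,\qquad H:=\|\nabla h\|_2,\qquad
\xi:=\frac{t^2}{\sqrt{t^2+A^2/p}}\leq t,
$$
with $\xi=0$ if $t=0$. The components $h_0$ and $h_1=\sqrt N\,k(r)\cdot\theta$
vanish on $\partial B$, and $h_\ell=u_\ell$ for $\ell\geq2$. We shall use Hardy's
inequalities
\begin{equation}\label{hardy}
\int f'^2\geq\frac{M^2}4\int\frac{f^2}{r^2},\qquad
\int r^2f'^2\geq\frac{N^2}4\int f^2\qquad\mbox{if }f(1)=0.
\end{equation}

Our first estimate bounds $h$ from above when the deficit is not positive.

\begin{lem}\label{deficit}
For every $u\in C^2(\bar B)$,
$$D(u)\geq\eta H^2-\frac{81}{N^3}\,\xi^2.$$
\end{lem}

\begin{proof}
Let $f_\ell(r)$ be the $L^2(\mathbb S^{N-1})$ norm of $u_\ell(r\,\cdot)$, so that
$Q_\ell(f_\ell)\leq\|\nabla u_\ell\|_2^2$. Let $F=|w|$, where
$w=(u_0,\sqrt p\,y)\in\R^{1+N}$. By \eqref{beck} and the triangle inequality in
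$L^{q/2}$,
\begin{equation}\label{mink}
\|u\|_q^2\leq\|F\|_q^2+\sum_{\ell\geq2}\gamma_\ell\|f_\ell\|_q^2.
\end{equation}
By H\"older's inequality and Lemma~\ref{radial},
$$
\|F\|_q^2\leq(1-N\sigma)\|F\|_2^2+N\sigma\|F\|_{\ts}^2
\leq\|F\|_2^2+\frac{N\sigma}\Sigma\int\rho F'^2.
$$
Moreover $a_0\|F\|_2^2=a_0\|u_0\|_2^2+(a_0+\mu)\|u_1\|_2^2$. Since $\phi$ is an
eigenfunction, $\|\nabla u_1\|_2^2-\mu\|u_1\|_2^2=\|\nabla h_1\|_2^2-\mu\|h_1\|_2^2$.
Applying Lemma~\ref{high} to the $f_\ell$ and using \eqref{eta}, we obtain
\begin{equation}\label{step}
D(u)-\eta H^2\geq(1-\eta)\int\Big(h_0'^2+|k'|^2+\frac d{r^2}|k|^2\Big)
-\mu\int|k|^2-c\int\rho F'^2,
\end{equation}
where $c:=\frac{\mu N}{2q\Sigma}$. As $q>2$ and $\frac pq\leq\frac{N+2}{2N}$,
\eqref{eta} gives
\begin{equation}\label{c}
cp\leq1-\eta,\qquad c\leq\frac N{N+2}(1-\eta).
\end{equation}

To estimate $F'$, let $\tau=At/(A^2+pt^2)$, with $\tau=0$ if $t=0$. Then
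$$p\tau^2\leq\frac14,\qquad p\tau^2t^2+(t-\tau A)^2=\xi^2.$$
The vector $w^\perp=\tau g'\,(p\,y\cdot e,\,-\sqrt p\,u_0e)$ is orthogonal to $w$.
So, almost everywhere,
$$
F'^2\leq|w'+w^\perp|^2=\big(h_0'+p\tau g'(tg+k\cdot e)\big)^2
+p\,\big|k'+g'(t-\tau A-\tau h_0)e\big|^2.
$$
To each square we apply the elementary inequality
$$
\rho|\alpha+\beta|^2\leq\Big(1-\frac{r^2}{40}\Big)|\alpha|^2
+\frac{40}{39}\,\frac\rho{r^2}|\beta|^2.
$$
Next, from $(\alpha+\beta)^2\leq\frac{11}{10}\alpha^2+11\beta^2$ and $g\leq1$,
$$
p\tau^2(tg+k\cdot e)^2+(t-\tau A-\tau h_0)^2
\leq\frac{11}{10}\xi^2+\frac{11}4(|k|^2+h_0^2).
$$
Using \eqref{c} and $g'\leq2$, we arrive at
$$
c\rho F'^2\leq c\,h_0'^2+(1-\eta)\Big(1-\frac{r^2}{40}\Big)|k'|^2
+\frac{12\rho}{r^2}(|k|^2+h_0^2)+\frac{44}{39}\,\frac{\rho g'^2}{r^2}\,\xi^2.
$$

We substitute this in \eqref{step}. By \eqref{hardy} and \eqref{c}, the terms in
$h_0$ add up to at least
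$$\Big[\frac{(1-\eta)M^2}{2(N+2)}-12\Big]\int\frac{h_0^2}{r^2}\geq0.$$
Since $\frac1{r^2}=1+\frac\rho{r^2}$, the terms in $k$ add up to at least
$$
\Big[(1-\eta)\Big(\frac{N^2}{160}+d\Big)-\mu\Big]\int|k|^2
+\big[(1-\eta)d-12\big]\int\frac\rho{r^2}|k|^2\geq0.
$$
By \eqref{gint}, the remaining term is at least
$-\frac{44}{39}\cdot\frac{71.5}{N^3}\xi^2\geq-\frac{81}{N^3}\xi^2$.
\end{proof}

Our second estimate shows that \eqref{poho} cannot hold if $h$ is that small.

\begin{lem}\label{pohol}
If $u\in C^2(\bar B)$ and $H^2\leq\frac N9\xi^2$, then
$P_{a_0}(u)\geq\frac N{30}t^2$.
\end{lem}

\begin{proof}
Write $P=P_{a_0}$, $\cA=\cA_{a_0}$ and $P(v,h)=\cA(v,Th)+\cA(h,Tv)$. We have
$P(1)=0$ and, by parity, $P(1,\phi)=0$. So
\begin{equation}\label{expand}
P(u)=t^2P(\phi)+A\,P(1,h)+t\,P(\phi,h)+P(h).
\end{equation}
The function $\Pi=z^3-\frac3{N+2}z$ is a spherical harmonic of degree three. The
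moments $\int z^2=\frac1N$, $\int z^4=\frac3{N(N+2)}$ and
$\int z^6=\frac{15}{N(N+2)(N+4)}$ give
$$
\|Y\|_2^2=\frac{2d}{N+2},\qquad\|\Pi\|_2^2=\frac{6d}{N(N+2)^2(N+4)}.
$$
A direct computation gives
$$
Yz=\frac{2d}{N+2}z+N\Pi,\qquad
Tz=\frac{2d\sigma}{N+2}z-\Big(1+\frac Nq\Big)\Pi.
$$
Also $\|h_\ell/r\|_2^2\leq\|\nabla h_\ell\|_2^2/\lambda_\ell$ for $\ell\geq2$. By
\eqref{hardy}, the same holds for $\ell=0$ and $\ell=1$ with $M^2/4$ and $N^2/4$ in
place of $\lambda_\ell$. In particular,
\begin{equation}\label{hr}
\|h/r\|_2^2\leq\frac{H^2}{2N}.
\end{equation}

\emph{Estimate for $P(\phi)$:} By \eqref{adj} and Lemma~\ref{eigen},
$$
P(\phi)=(a_0+\mu)\sigma\int Y\phi^2=\frac{p\mu}q\,\frac d{N+2}\|g\|_2^2
\geq\frac{Nd}{2\mu}\geq\frac M2\geq0.475\,N.
$$

\emph{Estimate for $P(1,h)$:} From \eqref{Pform},
$P(1,h)=-\frac1q\int(\frac{2N}{r^2}-\mu)Yh_2$. Now
$$
\Big\|\frac{2N}r-\mu r\Big\|_2^2\leq\Big\|\frac{2N}r-(N+1)r\Big\|_2^2
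=N^2+4N+16+\frac{32}M+\frac N{N+2}\leq N^2+4N+18.
$$
Hence $|P(1,h)|\leq C_2\|\nabla h_2\|_2$, with
$$
C_2^2=\frac14\cdot\frac{2d}{N+2}\cdot\frac{N^2+4N+18}{2N}\leq\frac{N+2}4
\leq\frac{0.8\,N}p.
$$

\emph{Estimate for $P(\phi,h)$:} We have
$-\Delta(g\Pi)=(\mu+\frac{2N+4}{r^2})g\Pi$ and $g'(1)=0$. Together with
\eqref{adj}, this gives
\begin{align*}
P(\phi,h)&=\frac{p\mu}q\int Y\phi h
-\sqrt N\Big(1+\frac Nq\Big)(2N+4)\int\frac{g\Pi h}{r^2}\\
&=\frac{2d}{N+2}\,\frac{p\mu}q\int\phi h_1-\sqrt N\,(N+2)\int Wg\Pi h_3,
\end{align*}
where
$$
0\leq W:=\frac{2(N+q)}{qr^2}-\frac{Np\mu}{q(N+2)}\leq\frac{N+2}{r^2}-\frac d2.
$$
We have
$$
4\|rW\|_2^2\leq\Big\|\frac{2N+4}r-dr\Big\|_2^2
=N^2+16N+81+\frac{128}M-\frac{18}{N+2}\leq(N+9)^2.
$$
Recall that $g\leq1$, $\mu\leq N+2$ and $\lambda_3=3(N+1)$. It follows that
$|P(\phi,h)|\leq C_1\|\nabla h_1\|_2+C_3\|\nabla h_3\|_2$, with
$$
C_1=\frac{2dp}q\cdot\frac2N\leq\frac{2(N+1)}N\leq2.05,\qquad
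C_3^2=\frac{d\,(N+9)^2}{2(N+1)(N+4)}\leq\frac{(N+9)^2}{2(N+6)}\leq\frac N2+6.1.
$$
Thus $C_1^2+C_3^2\leq0.8\,N$.

\emph{Estimate for $P(h)$:} In this paragraph only, $\langle\cdot\rangle$ is the
mean over a fixed sphere. Integration by parts gives
$\langle Yh^2\rangle=2\langle zhZh\rangle$. So
$$
\frac N2\langle Yh^2\rangle\leq\frac{N^2}4\langle z^2h^2\rangle
+\langle(Zh)^2\rangle
=\frac N4\langle Yh^2\rangle+\frac N4\langle h^2\rangle+\langle(Zh)^2\rangle,
$$
that is,
$\frac N2\langle Yh^2\rangle\leq\frac N2\langle h^2\rangle+2\langle(Zh)^2\rangle$.
In \eqref{Pform} we have $0\leq\frac N{qr^2}-a_0\sigma\leq\frac N{2r^2}$,
$\sigma Y\geq-\frac1N$ and $(Zh)^2\leq(1-z^2)|\nabla_\theta h|^2$. With \eqref{hr},
we deduce
$$
P(h)\geq-\int\left[\frac{(Zh)^2+z^2|\nabla_\theta h|^2}{r^2}
+\frac{|\nabla h|^2}N+\frac N2\,\frac{h^2}{r^2}\right]
\geq-\Big(\frac54+\frac1N\Big)H^2\geq-1.275\,H^2.
$$

We insert the four estimates in \eqref{expand} and use the Cauchy--Schwarz
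inequality:
$$
P(u)\geq0.475\,Nt^2-\sqrt{0.8\,N}\,\sqrt{t^2+A^2/p}\;H-1.275\,H^2.
$$
Since $H\leq\frac{\sqrt N}3\xi$, $\xi\sqrt{t^2+A^2/p}=t^2$ and $\xi\leq t$, the
right hand side is at least $(0.475-0.2982-0.1417)Nt^2\geq\frac N{30}t^2$.
\end{proof}

\section{Proof of the main theorem}

Throughout this section $C$ denotes positive constants that depend only on $N$
and $q$.

\begin{lem}\label{key}
Let $N\geq40$. There exists $\varepsilon_0>0$ with the following property. If
$a_0\leq a\leq a_0+\varepsilon_0$ and $u$ is a least energy critical point of
$\Psi_a$ with $\|u\|_q=1$, then
\begin{equation}\label{quart}
\|\nabla u\|_2^4\leq C\,D(u).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $u$ is not constant. Suppose that $H^2\leq\frac N9\xi^2$. Then
$H\leq Ct$ and $|A|H\leq Ct^2$. By \eqref{Pform} and \eqref{hr},
$$
|P_a(u)-P_{a_0}(u)|=(a-a_0)\sigma\Big|\int Yu^2\Big|
\leq C\varepsilon_0(|A|H+t^2+H^2)\leq C\varepsilon_0t^2.
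$$
For small $\varepsilon_0$, \eqref{poho} and Lemma~\ref{pohol} force $t=0$. Then
$H=0$ and $u$ is constant, a contradiction.

Therefore $\xi^2<9H^2/N$. Since $N^4\eta=\frac{N^2}3+6N\geq773$,
Lemma~\ref{deficit} gives
$$
D(u)\geq\Big(\eta-\frac{729}{N^4}\Big)H^2\geq\frac{44}{N^4}H^2.
$$
As $S_a\leq a$, the function $u$ is bounded in $H^1(B)$. By the trace inequality,
$|A|$, $t$ and $H$ are bounded too. Hence $t^4=\xi^2(t^2+A^2/p)\leq CH^2$, and
$\|\nabla u\|_2^4\leq C(t^4+H^4)\leq CH^2\leq C\,D(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $u$ be a least energy critical point of $\Psi_{a_0}$ with $\|u\|_q=1$. Then
$D(u)=S_{a_0}-a_0\leq0$, so $u$ is constant by \eqref{quart}. Hence $S_{a_0}=a_0$,
and $D\geq0$ on $H^1(B)$. For $a<a_0$ the assertion follows from
$$
\cA_a(u,u)-a\|u\|_q^2=\frac a{a_0}D(u)+\Big(1-\frac a{a_0}\Big)\|\nabla u\|_2^2.
$$

(ii) Since $\phi$ is bounded and odd, as $s\to0$,
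\begin{equation}\label{test}
\cA_a(1+s\phi,1+s\phi)-a\|1+s\phi\|_q^2=(q-2)(a_0-a)\|\phi\|_2^2\,s^2+O(s^4).
\end{equation}
This is negative for $a>a_0$ and small $s\neq0$.

(iii) For $\|v\|_q=1$, put $E(v)=1-\|v\|_2^2\in[0,1]$. Then
$$
\|\nabla v\|_2^2=D(v)+a_0E(v),\qquad
\Psi_{a_0+\varepsilon}(v)=a_0+\varepsilon+D(v)-\varepsilon E(v).
$$
Let $0\leq\varepsilon\leq\varepsilon_0$, and let $u$ be a normalized least energy
critical point of $\Psi_{a_0+\varepsilon}$. By (i) and \eqref{quart},
$E(u)^2\leq C\,D(u)$. So $D(u)-\varepsilon E(u)\geq-C\varepsilon^2$. By the
minimality of $u$,
$$D(v)\geq\varepsilon E(v)-C\varepsilon^2\qquad\mbox{whenever }\|v\|_q=1.$$
Taking for $\varepsilon$ a small multiple of $E(v)$, we get $E(v)^2\leq C\,D(v)$.
Hence $\|\nabla v\|_2^2\leq D(v)+C\sqrt{D(v)}$. If $D(v)\leq1$, this gives
$\|\nabla v\|_2^4\leq C\,D(v)$, and the $H^1$ norm of $v$ is bounded below by the
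Sobolev embedding. If $D(v)\geq1$, it gives $\|\nabla v\|_2^2\leq C\,D(v)$. The
inequality in (iii) follows in both cases. The power four is optimal by
\eqref{test} with $a=a_0$.
\end{proof}

We close with the bounds that the method gives in lower dimensions.

\begin{lem}\label{low}
For every $N\geq5$,
$$\frac{N(N-2)}4\leq a_{\ts}(B)<\frac{N(N-1)}4.$$
\end{lem}

\begin{proof}
The upper bound follows from \eqref{upper} and \eqref{mu}. For the lower bound, take
$b=NM/4$. As in \eqref{mink}, it is enough to have \eqref{goal} below for all
$\ell\geq0$. For $\ell=0$ this follows from Lemma~\ref{radial}. For $\ell\geq1$ we
check conditions \eqref{two} and \eqref{three} of the Appendix. The first holds
because $M^2-1\geq N$. In the second, $\beta-1=\frac1{M-1}+\frac1M$, so its right
hand side is $2+\frac{\ell+1}{M-1}+\frac\ell M\leq2+\frac{4\ell}M$.
\end{proof}

\section*{Appendix: The inequalities for radial functions}

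\begin{proof}[Proof of Lemma~\ref{radial}]
For $\psi\in[0,\pi]$, define $\varrho(\psi)$ by
$\varrho^N=N\int_0^\psi\sin^{N-1}$, and let $R=\varrho(\pi)$. By Wallis' formula,
$R^N\geq\sqrt{2\pi N}$. Regard $\psi$ as the polar angle on $\mathbb S^N$. The map
$r=\varrho(\psi)/R$ carries the normalized measure of $\mathbb S^N$ to
$Nr^{N-1}dr$. The sharp Sobolev inequality on $\mathbb S^N$ \cite{Au}, applied to
$f(\varrho/R)$, gives
$$
\|f\|_{\ts}^2\leq\|f\|_2^2+\frac4{NMR^2}\int\varrho'^2f'^2.
$$
So it suffices to show that $\mathcal H:=\varrho'^2+\varrho^2/R^2\leq1$.

On $]0,\pi[$, let $v=\varrho'/\varrho>0$ and $K=-\varrho''/\varrho$. From
$\varrho^d\varrho'=\sin^d\psi$ we get
$$\cot\psi=v-\frac K{dv},\qquad v'=-K-v^2.$$
We have $K>0$, because
$\sin^N\psi=N\int_0^\psi\sin^{N-1}\cos>\varrho^N\cos\psi$. Thus $v$ is decreasing.
Differentiating the formula for $\cot\psi$, we obtain
\begin{equation}\label{K}
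\frac{K'}{dv}=1-\frac{d+3}dK-\frac{d-1}{d^2}\,\frac{K^2}{v^2}.
\end{equation}
Since $\varrho=\psi-\frac d{6(d+3)}\psi^3+\cdots$, the right hand side of \eqref{K}
tends to $0$ as $\psi\to0$.

Suppose that $K'>0$ on some maximal interval. The right hand side of \eqref{K} is
positive and decreasing there, and yet it tends to $0$ at the left endpoint. This
is impossible, so $K$ is nonincreasing. Hence
$\mathcal H'=2\varrho\varrho'(R^{-2}-K)$ can change sign only from negative to
positive. As $\mathcal H(0)=\mathcal H(\pi)=1$, we conclude that $\mathcal H\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{high}]
By approximation we may assume that $f$ vanishes near $r=0$. In Steps 1 to 3,
$q=\ts$, and we prove
\begin{equation}\label{goal}
\gamma_\ell\|f\|_{\ts}^2\leq\|f\|_2^2+\frac1b\,Q_\ell(f).
\end{equation}
The value required by the lemma is $4b=N^2-N+\frac13$.

\smallskip
\emph{Step 1: reduction to a pointwise inequality.} Let $b>0$ and
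$0<\kappa\leq\ell$, and set
$$
m=1+\frac{2\kappa}M,\qquad\Gamma=\gamma_\ell\,m^{2/N},\qquad L=N+2m-2.
$$
Apply Lemma~\ref{radial} to the function $\tilde f$ defined by
$f(r)=r^\kappa\tilde f(r^m)$. Since $\ts\kappa+N=Nm$, changing variables gives
$$
\|f\|_{\ts}^2\leq m^{2/N}\left[\int r^{2m-2}f^2
+\frac1{\Sigma m^2}\int(1-r^{2m})\Big(f'-\frac\kappa rf\Big)^2\right].
$$
After an integration by parts, the last integral equals
$$
\int\Big[(1-r^{2m})f'^2+\frac{\lambda_\kappa}{r^2}f^2
-(\lambda_\kappa+2m\kappa)r^{2m-2}f^2\Big].
$$
Assume that
\begin{equation}\label{one}
b\Gamma\leq\Sigma m^2.
\end{equation}
Then \eqref{goal} follows from
$$
\int\Big[r^{2m}f'^2+\Big(b+\frac{\lambda_\ell-\lambda_\kappa}{r^2}\Big)f^2\Big]
\geq\Lambda\int r^{2m-2}f^2,\qquad\Lambda:=b\Gamma-\lambda_\kappa-2m\kappa.
$$
In the variable $s=\log(1/r)$ this reads
$$
\int_0^\infty\big(f_s^2+(U-\Lambda)f^2\big)e^{-Ls}\,ds\geq0,\qquad
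U:=b\,e^{(2m-2)s}+(\lambda_\ell-\lambda_\kappa)e^{2ms}.
$$
Expanding $\int_0^\infty(f_s+\chi f)^2e^{-Ls}ds\geq0$, we see that it is enough to
find a polynomial $\chi$ with $\chi(0)=0$ and
\begin{equation}\label{ric}
U+\chi'-L\chi-\chi^2\geq\Lambda\qquad\mbox{for }s\geq0.
\end{equation}

\smallskip
\emph{Step 2: the case $\ell\geq3$.} We first take $\kappa=\ell\geq1$, $N\geq5$ and
any $b\leq N^2/4$. Then $m^2=1+4\lambda_\ell/M^2$. As a function of $\sigma$,
$\log\gamma_\ell$ is convex on $[0,1/d]$ and vanishes at $0$. At $\sigma=1/d$ the
product in \eqref{beck} telescopes to $X:=1+4\lambda_\ell/(M^2-1)$. So
$\gamma_\ell\leq X^{1-1/N}$, and
$$
\Gamma\leq\Big(1-\frac1N\Big)X+\frac{m^2}N=1+\frac{\beta\lambda_\ell}b,\qquad
\beta:=\frac{4b}N\Big(\frac1{M-1}+\frac1{M^2}\Big).
$$
In particular $\Gamma\leq X\leq m^2M^2/(M^2-1)$, and \eqref{one} holds if
\begin{equation}\label{two}
\frac{4b}{NM}\cdot\frac{M^2}{M^2-1}\leq(2\pi N)^{1/N}.
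\end{equation}
Let $\alpha=2m-2=4\ell/M$ and $\chi=b\alpha s/L$. We have
$U\geq b(1+\alpha s+\frac12\alpha^2s^2)$ and $2b\leq L^2$. So the left hand side of
\eqref{ric} is at least $b+b\alpha/L$. Dividing by $\ell$, we find that \eqref{ric}
holds if
\begin{equation}\label{three}
\frac{4b}{NM+4\ell}+2+\frac{4\ell}M\geq(\ell+M)(\beta-1).
\end{equation}

Now let $N\geq40$, $4b=N^2-N+\frac13$ and $\ell\geq3$. The left hand side of
\eqref{two} is at most $\frac N{N-3}\leq e^{5.5/N}$, so \eqref{two} holds.
Moreover,
$$
\beta-1=\frac3M+\frac1{M^2}\left[\frac{2M}{M-1}+1
+\frac{M^2+M-1}{3(M^2+M-2)}\right]\leq\frac3M+\frac{3.4}{M^2}
$$
and
$$
\frac{4b}{NM+4\ell}\geq\frac{M+1}M\Big(1-\frac{4\ell}{NM}\Big)
\geq1+\frac1M-\frac{4\ell}{M^2}.
$$
So the left hand side of \eqref{three} exceeds the right hand side by at least
$\frac1M\big[\ell(1-\frac{7.4}M)-2.4\big]$. This is nonnegative because $\ell\geq3$
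and $M\geq38$.

\smallskip
\emph{Step 3: the case $\ell=2$.} We take $\kappa=1$. Then $m=N/M$, $L=N+4/M$,
$\lambda_2-\lambda_1=N+1$, and
$$
\gamma_2=\frac{(N+2)(N^2+3N-2)}{M(N^2-N+2)}=1+\frac{8N^2}{M(N^2-N+2)},\qquad
m^{2/N}\leq1+\frac4{NM}.
$$
Condition \eqref{one} holds because
$$
\frac{b\Gamma}{\Sigma m^2}\leq\frac{(N+2)(N+3)}{N^2}\,e^{\frac4{NM}-\frac{5.5}N}
\leq e^{\frac1N(\frac4M-\frac12)}<1.
$$
The Taylor coefficients $U_j$ of $U$ are positive, and
\begin{gather*}
U_0=b+N+1,\qquad U_1\geq\frac{3N^2+N}M=3N+7+\frac{14}M,\\
U_2\geq2N+12,\qquad U_3\geq\frac{4N}3,\qquad U_4\geq\frac{2N}3.
\end{gather*}
Let $\chi=Js+2s^2$, with $J=3+11/N\leq3.275$. Then
$$
LJ=3N+11+\frac{12}M+\frac{44}{NM}\leq U_1+4,\qquad 2L+J^2\leq U_2,\qquad
4J\leq U_3,\qquad4\leq U_4.
$$
Hence the left hand side of \eqref{ric} is at least $U_0+J$. As
$\Lambda=b\Gamma-(N-1)-2m$, it remains to check that
\begin{equation}\label{last}
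b(\Gamma-1)\leq2N+5+\frac4M+\frac{11}N.
\end{equation}
We have $b(\gamma_2-1)\leq(2N^2-\frac{10}3)/M=2N+4+\frac{14}{3M}$. So
$$
b(\Gamma-1)\leq b(\gamma_2-1)+\frac{8N}{M^2}+\frac{4b}{NM}
\leq2N+5+\frac{41}{3M}+\frac{49}{3M^2}.
$$
The right hand side of \eqref{last} is at least $2N+5+\frac{15}M-\frac{22}{M^2}$.
Thus \eqref{last} holds as soon as $4M\geq115$.

\smallskip
\emph{Step 4: the case $q<\ts$.} Let $\vartheta=N\sigma\in\,]0,1[$. Normalize
$\|f\|_2=1$ and put $G=Q_\ell(f)/\bar\mu\geq2N/\bar\mu\geq\frac32$. The convexity of
$\log\gamma_\ell$ gives $\gamma_\ell(q)\leq\gamma_\ell(\ts)^\vartheta$. By
H\"older's inequality and Steps 1 to 3,
$$
\gamma_\ell(q)\|f\|_q^2\leq\big(\gamma_\ell(\ts)\|f\|_{\ts}^2\big)^\vartheta
\leq\big(1+(\ts-2)G\big)^\vartheta.
$$
The function
$$
\sigma\mapsto\log\big(1+(q-2)G\big)=\log\frac{1+2(2G-1)\sigma}{1-2\sigma}
$$
vanishes at $0$. It is concave on $[0,\frac18]$, since $2G-1\geq2$. Therefore
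$\big(1+(\ts-2)G\big)^\vartheta\leq1+(q-2)G$, which completes the proof.
\end{proof}

\end{document}
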